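\documentclass[preprint,prl,aps]{revtex4-2}
\usepackage{amsmath,bm}
\begin{document}
\title{Pinching and Pushing: Long-Range Flow and the Speed of Rayleigh Fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A front that breaks a viscous thread into drops is usually described by the
marginal stability criterion. We show that this description omits a long-range
flow. The front releases the tension of the thread and acts on the fluid as a
point force, whose strength does not depend on how pinching occurs. The
disturbance a distance $z$ ahead therefore decays as $1/z$, and the leading edge
obeys a complex Coulomb equation with known coefficients. Matched asymptotics
then gives two regimes, distinguished by a single phase. At small viscosity
ratio the front must outrun the marginal stability velocity, and we calculate
the corrections to its speed, width, and wavelength. In the other regime, a
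front that attains that velocity lags by a distance proportional to $t^{1/3}$,
in place of the usual logarithm.
\end{abstract}
\maketitle

Fronts that invade an unstable state are of two kinds \cite{review}. A
\emph{pulled} front moves at the velocity $v^*$ given by the linear marginal
stability criterion (MSC) \cite{DeeL}. Its leading edge decays exponentially, at
a rate $k''$, and its position follows the universal law \cite{EvS,ESvS}
\begin{equation}
X(t)=v^*t-\frac{3}{2k''}\ln t+O(1).
\label{bramson}
\end{equation}
A \emph{pushed} front is faster, and its speed ordinarily depends on the details
of the nonlinear dynamics. Here we show that the breakup front of a viscous
thread fits neither description. Its leading edge is algebraic, it does not obey
(\ref{bramson}), and it can be pushed by an amount that is calculable without
solving for the pinching.

Powers and Goldstein \cite{PG} proposed that the Rayleigh instability can
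propagate, and estimated the speed, width, and wavelength of the front from the
MSC. They left open whether the criterion really applies. Boundary integral
simulations \cite{PZGS} later found such fronts, with speeds near $v^*$ and with
periodic pinching for viscosity ratios between $0.005$ and $0.1$. The problem
has since served as an example of pulled propagation \cite{review}, and $v^*$
has been computed over many decades of viscosity ratio as a threshold for
jetting \cite{GC}. Front selection has been proved for some local partial
differential equations \cite{Avery}, but those results do not cover Stokes flow,
in which a local event is felt far away. We are led to ask, ``What does the
breakup do to the thread that the front has not yet reached?''

A Fisher-Kolmogorov (FK) equation shows why the answer matters. Let
$f_t+uf_x=f_{xx}+f-f^2$, and suppose the front carries with it a flow $u=U/z$ at
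large $z=x-vt$. The flow vanishes at infinity, so the MSC gives $v^*=2$. For a
traveling wave at this speed, the substitution $f=z^{U/2}e^{-z}\psi$ gives
$\psi''+[U/z+O(z^{-2})]\psi=0$. If $U>0$, every solution oscillates, by Sturm
comparison. Thus no positive front moves at $v^*$, however weak the flow. Related
effects are known for real scalar equations: enhanced growth in the leading edge
can push a front \cite{Panja}, nonlocal advection can change its speed
\cite{HH}, and slowly decaying competition produces algebraic delays, including
$t^{1/3}$ \cite{BH}. We shall find that the Rayleigh front generates just such a
$1/z$ flow. Because its leading edge oscillates, the outcome is decided by a
phase instead of a sign.

Take a semi-infinite thread of radius $R$, viscosity $\alpha\eta^+$, and
interfacial tension $\Sigma$, in an unbounded fluid of viscosity $\eta^+$ that is
at rest at infinity. We neglect inertia and set $R=\Sigma=\eta^+=1$. The front
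moves to the right, $r$ is the local radius, and $z=x-X(t)$. We make two
assumptions.

(A) \emph{There is a coherent front.} In a frame moving at a speed $v>0$ the flow
is axisymmetric and periodic in time. In each unit interval of $z$, the
interfacial area and the integral of the rate of strain $|\mathsf e|$ over the
inner fluid are uniformly bounded. Far behind, the fragments have bounded size,
and their distortion from spheres and their rate of strain are $O(1/|z|)$. Far
ahead, $r-1=O(1/z)$, while $\mathsf e$ and the first three derivatives of $r$ are
$O(1/z^2)$. These bounds are much weaker than the exponential decay posited by
the MSC.

(B) \emph{The usual matching applies.} Coherent fronts form a family that depends
smoothly on speed and frequency, and the nonlinear region follows this family
adiabatically, as in the theory of pulled fronts \cite{ESvS}. The slowly varying
far field is analytic in $z$, as in the WKB theory of unstable flows \cite{HM}.

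Our first result uses only (A). \emph{For every $\alpha$, the axial velocity in
the thread and its radius far ahead of the front are}
\begin{equation}
u=\frac{1}{4z}+O\!\left(\frac{\ln z}{z^2}\right),\qquad
r=1+\frac{1}{8vz}+O\!\left(\frac{\ln z}{z^2}\right).
\label{precursor}
\end{equation}
The physical reason is that an intact thread carries the tension $2\pi$ of its
surface, less the force $\pi$ due to its Laplace pressure. A row of drops carries
none. The difference acts on the fluid at the front.

To derive (\ref{precursor}), write the two-fluid Stokes equations as those of a
single fluid with an extra stress \cite{Batchelor},
\begin{equation}
\nabla^2{\bf u}-\bm\nabla p+\bm\nabla\!\cdot\bm\tau=0,\qquad
\bm\tau=(\mathsf I-{\bf nn})\delta_S+2(\alpha-1)\chi\,\mathsf e .
\end{equation}
Here $\chi$ is the indicator function of the inner fluid, $\delta_S$ is the
surface delta function, and $\bf n$ is the outward normal. The solution is
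$u_i=\int\partial_kG_{ij}({\bf x}-{\bf x}')\tau_{jk}({\bf x}')\,d^3x'$, with
$G_{ij}=(\delta_{ij}+\hat x_i\hat x_j)/(8\pi|{\bf x}|)$.

Compare $\bm\tau$ with the capillary stress $\bm\tau_0$ of a reference surface,
made of an open unit cylinder on $z>0$ and a sphere in place of each distant
fragment. The capillary force on a sphere is a gradient and drives no flow. For
the cylinder, with $\rho$ the distance from the axis and $\Theta$ the step
function,
\begin{equation}
\bm\nabla\!\cdot\bm\tau_0=\bm\nabla[\Theta(1-\rho)\Theta(z)]
+\hat{\bf x}\,\delta(z)\,[\delta(\rho-1)-\Theta(1-\rho)].
\label{force}
\end{equation}
The gradient is absorbed in the pressure. What remains is an axial force
$2\pi-\pi$ at $z=0$, which gives $u=1/(4z)+O(z^{-3})$.

It remains to bound the flow due to $\bm\tau-\bm\tau_0$. By (A), the sources at
$z'<z/2$ contribute at most a constant times
\[
\int_{-\infty}^{z/2}\frac{dz'}{(1+|z'|)(z-z')^2}=O(z^{-2}\ln z).
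\]
For $z'>z/2$, the viscous part of $\bm\tau$ is $O(z^{-2})$ and $|\nabla G|$ is
integrable over the thread, so this part contributes $O(z^{-2})$. The capillary
force there is $\kappa\bm\nabla\chi$, where $\kappa(z')$ is the sum of the
principal curvatures. Up to a gradient it equals the body force
$-\chi\kappa_{z'}\hat{\bf x}=O(z'^{-2})$, whose integral against $G$ is
$O(z^{-2}\ln z)$. Finally, the cut at $z'=z/2$ leaves ring and disk forces like
those in (\ref{force}). They differ from their reference values by $O(1/z)$ and
contribute $O(z^{-2})$. This establishes the first of (\ref{precursor}),
uniformly over the cross section.

In the moving frame, conservation of volume reads
$\partial_tr^2=\partial_z[r^2(v-\bar u)]$, where $\bar u$ is the mean of $u$ over
the section. Averaging over a period gives $\langle r^2(v-\bar u)\rangle=v$, so
$\langle r^2\rangle=1+1/(4vz)+O(z^{-2}\ln z)$. The kinematic condition and (A)
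give $r_t=O(z^{-2})$, so $r^2$ differs from its average by $O(z^{-2})$. The second
of (\ref{precursor}) follows.

The instability thus advances into a thread that is already moving and swollen.
To find the consequences we need Tomotika's growth rate \cite{Tomo} for a mode
$e^{ikx+\omega t}$ on the unit cylinder. For ${\rm Re}\,k>0$ it can be written
\cite{form}
\begin{equation}
\omega=\frac{(1-k^2)(a+\alpha b)/2}
{\alpha(A+B)^2+(1-\alpha)[a(1+2B)+\alpha b(1-2A)]-(1-\alpha)^2ab},
\label{tomo}
\end{equation}
where $A=kI_0/I_1$, $B=kK_0/K_1$, $a=kA'=2A+k^2-A^2$, and $b=kB'=2B+B^2-k^2$. The
MSC picks out the saddle point $k^*=k'+ik''$ that controls the linear response
along $x=v^*t$:
\begin{equation}
\omega'(k^*)=-iv^*,\qquad \omega(k^*)+ik^*v^*=ik_0v^*,\qquad
D\equiv-\tfrac12\omega''(k^*),
\label{msc}
\end{equation}
with $v^*$ and $k_0$ real. We fix the sign of $\sqrt D$ by requiring that the
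steepest descent contour cross the saddle in the direction of $1/\sqrt D$.

Put $X=v^*t+\xi(t)$ with $\dot\xi$ small, and write the wave in the leading edge
as ${\rm Re}[\psi(z,t)e^{ik^*x+\omega(k^*)t}]$. Although this wave is
exponentially smaller than the precursor (\ref{precursor}), the two can be
separated. The wave comes from singularities of the spatial Fourier transform near
$k^*$, while power laws come from the branch point at $k=0$. Under
multiplication the positions of singularities add. Hence the only terms of the
same exponential order as the wave are linear in it, and they describe its
propagation on the precursor.

A thread of radius $r$ moving at velocity $u$ has the growth rate
$\omega(kr)/r-iku$, and gradients of the background correct this by $O(z^{-2})$.
The precursor therefore adds $(r-1)(k\omega'-\omega)-iku$ to $\omega$. At the
saddle, $k\omega'-\omega=-ik_0v^*$. Inserting (\ref{precursor}) and expanding about
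$k^*$, we obtain
\begin{equation}
\psi_t=D\psi_{zz}+\frac gz\,\psi,\qquad
g=\frac14\left[k''-i\left(k'+\frac{k_0}{2}\right)\right].
\label{coulomb}
\end{equation}
The standard theory is the case $g=0$. That case never occurs here, since
${\rm Re}\,g=k''/4>0$.

The nonlinear region enters through two conditions at a fixed point $z_0$ ahead of
it. Translating a front in space and time multiplies its wave by a complex
constant. By (B), this region therefore fixes the logarithmic derivative of the
wave at $z_0$ and its physical amplitude:
\begin{equation}
\psi_z=\beta\psi\ \ \text{at } z_0,\qquad
\xi(t)=\frac1{k''}\ln|\psi(z_0,t)|+\text{const}.
\label{match}
\end{equation}
Pinching and retraction affect only the unknown complex number $\beta$.

We use (\ref{coulomb}) only where the wavenumber $q$ of $\psi$ is small, with
$\partial_t\sim\dot\xi\sim1/z\sim q^2$. The largest omitted terms are
$\psi_{zzz}$, $\psi_z/z$, and $\dot\xi\psi_z$, all of order $q^3$. Being odd in
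$q$, they shift the two local roots $\pm q$ equally, and so multiply both
solutions by a common factor. They leave the eigenvalue condition below unchanged
at leading order, and alter $\ln\psi$ by $O(\ln t)$ when $q\sim t^{-1/3}$. The
other omitted terms, including the errors in (\ref{precursor}), change the roots
by $O(z^{-3/2}\ln z)$. This is integrable, so they only renormalize $\beta$.

Equations (\ref{coulomb}) and (\ref{match}) describe a Coulomb field outside an
unknown core, and we solve them by the quantum defect method of atomic physics
\cite{Seaton}. Take the Laplace transform in time, with variable $s$, and define
\begin{equation}
\gamma=\frac{g}{2\sqrt D}=|\gamma|e^{i\phi},\qquad \nu=\frac{\gamma}{\sqrt s}.
\end{equation}
The causal solution is the Whittaker function
$W=\Gamma(1-\nu)W_{\nu,1/2}(2z\sqrt s/\sqrt D)$ \cite{causal}. Its expansion about
$z=0$ \cite{DLMF} gives $W=f_2-(g/D)Yf_1$. Here $f_1=z+\cdots$ and $f_2=1+\cdots$
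are Frobenius solutions, entire in $s$, and
\begin{equation}
Y=\Psi(1-\nu)+\frac1{2\nu}-\ln\nu,\qquad \Psi\equiv\Gamma'/\Gamma .
\label{Y}
\end{equation}
For compactly supported initial data, Green's identity yields
\begin{equation}
\hat\psi(z_0,s)=\frac{\int_{z_0}^\infty W\,\psi(z,0)\,dz}{D\,[\beta W-W_z]_{z_0}}
=E_1(s)+\frac{E_2(s)}{Y-m(s)},
\label{resolvent}
\end{equation}
where $m=(D/g)[(\beta f_2-f_2')/(\beta f_1-f_1')]_{z_0}$. Generically $E_1$, $E_2$,
and $m$ are analytic at $s=0$, with $E_2(0)\ne0$ and $m(0)\neq\pm i\pi$, and we
take this to be so \cite{generic}. The singularity at $s=0$ is then carried by
$Y$, which does not involve the core.

Let $\epsilon(\nu)=\Psi(\nu)+1/(2\nu)-\ln\nu$. By Stirling's formula this is
$O(\nu^{-2})$ for $|\arg\nu|<\pi$. The reflection and recurrence formulas for
$\Psi$ give
\begin{equation}
Y=\pi\cot\pi\nu+\epsilon(\nu)=i\pi+\epsilon(\nu e^{i\pi}).
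\label{Yforms}
\end{equation}
The first form shows that (\ref{resolvent}) has poles at $\nu=n+\mu+O(n^{-2})$ for
all large integers $n$, where $\pi\cot\pi\mu=m(0)$. That is,
\begin{equation}
s_n\simeq\frac{\gamma^2}{(n+\mu)^2}.
\label{rydberg}
\end{equation}
These poles lie on the physical sheet $|\arg s|<\pi$ when $|\phi|<\pi/2$. Their
argument tends to $2\phi$ \emph{whatever the value of $\mu$}. There are two cases.

\emph{If $|\phi|<\pi/4$, the front cannot settle at the MSC velocity.} In this
case ${\rm Re}\,s_n>0$ for all large $n$. If $\dot\xi$ tended to zero,
$\psi(z_0,t)$ would grow exponentially, and (\ref{match}) would make $\xi$ grow
linearly, a contradiction. Each pole corresponds instead to a front whose tail
contains only the causal root, with speed
\begin{equation}
v_n\simeq v^*+\frac{{\rm Re}\,s_n}{k''}>v^* .
\label{vn}
\end{equation}
These are the pushed fronts of nonlinear marginal stability \cite{NLMS}.
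Infinitely many of them accumulate at $v^*$.

\emph{If $|\phi|>\pi/4$, a front whose speed tends to $v^*$ obeys}
\begin{equation}
X=v^*t-\frac{3}{k''}\,(\pi|\gamma|)^{2/3}
\sin\!\left[\frac23\left(|\phi|-\frac\pi4\right)\right]t^{1/3}+O(\ln t).
\label{third}
\end{equation}
To show this, take $-\pi\le\phi<-\pi/4$; positive $\phi$ follows by complex
conjugation. Since the speed tends to $v^*$, the core contributes no growing pole.
Let $\vartheta=(2\phi-\pi)/3$, so that $2\phi<\vartheta<-\pi/2$. Near $s=0$, fold
the Bromwich contour onto the rays $\arg s=\vartheta$ and $\arg s=\vartheta+2\pi$.
Between these rays $-2\pi<\arg\nu<0$, so $Y\to i\pi$ by (\ref{Yforms}) and no pole
is crossed. The rest of the contour lies in ${\rm Re}\,s<0$ and gives an
exponentially small contribution. By (\ref{Yforms}), the values of $Y$ on the two
rays differ by
\[
\pi\cot\pi\nu-i\pi=\frac{2\pi i}{e^{2\pi i\nu}-1}\simeq2\pi i\,e^{-2\pi i\nu},
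\]
where $\nu$ is taken on the first ray. Setting $s=s_*y$, with
$s_*=(\pi|\gamma|/t)^{2/3}e^{i\vartheta}$, we find
\begin{equation}
\psi(z_0,t)\propto\int e^{st-2\pi i\gamma/\sqrt s}\,ds
\simeq s_*\int_0^\infty e^{s_*t\,(y+2/\sqrt y)}\,dy
\propto t^{-5/6}e^{3s_*t}.
\end{equation}
The last step is Laplace's method at $y=1$, which applies because
${\rm Re}\,s_*<0$. Substitution in (\ref{match}) gives (\ref{third}). The
coefficient of $t^{1/3}$ is independent of $\beta$, and it vanishes exactly where
the poles (\ref{rydberg}) become unstable.

Which case occurs depends only on (\ref{tomo}). Consider first small $\alpha$,
where retraction is slow and the MSC was expected to work best \cite{PG}. With
$k=\sqrt{8\alpha}\,p$ we have $a\simeq4\alpha p^2$, $A\simeq2$, and
$B,b=O(\alpha\ln\alpha)$, so
\begin{equation}
2\omega=w(p)+O(\alpha\ln\alpha),\qquad w=\frac{p^2}{1+p^2}.
\end{equation}
Write $v^*=c/(2\sqrt{8\alpha})$, $p^*=i|p^*|e^{-i\theta}$, and $C=\cos\theta$. The
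equation $w'=-ic$ with $c>0$ requires $|p^*|^2(2C-1)=1$. The condition
${\rm Re}(w+icp)=0$ then becomes $2C^2+C-2=0$. Hence
\begin{equation}
C=\frac{\sqrt{17}-1}{4},\qquad |p^*|^2=1+C,\qquad
c=\frac{4\sqrt{1+C}}{6+C}=0.7872 .
\end{equation}
These closed forms agree with the numerical saddle that Cuesta and King found for
the same $w$ \cite{CK}, and with the value $v^*\sqrt\alpha=0.139$ of Ref.~\cite{GC}.

The MSC equations have more than one branch of roots \cite{PG}, so we check that
this saddle controls the response ${\rm Re}\int_0^\infty e^{(\omega+ikv^*)t}dk$. On
the ray $p=yp^*$, $y>0$,
\[
{\rm Re}(w+icp)=-\frac{y(y-1)^2\,(2.601y^2+2.031y+0.820)}{|1+y^2p^{*2}|^2}\le0 .
\]
We rotate the contour onto this ray up to a large fixed $y_1$, and continue it
parallel to the real axis. On the second piece (\ref{tomo}) is uniformly close, in
relative terms, to its $\alpha=0$ form $2\omega=(1-k^2)/(1+k^2-B^2)$. That form is
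at most $1$ for real $k$, whereas $c\,{\rm Im}\,p=0.82y_1$, so this piece is
exponentially small. No singularity is crossed. The response is thus controlled by
$p^*$, apart from the algebraic contribution of $k=0$.

At this saddle $16\alpha D=(3p^{*2}-1)/(1+p^{*2})^3$, and the direction of the ray
fixes $\arg\sqrt D=-49.7^\circ$. Equation (\ref{coulomb}) gives
$g=\sqrt{\alpha/2}\,(1.042-1.576i)$. Therefore
\begin{equation}
|\gamma|\simeq2.81\,\alpha,\qquad \phi\to-6.8^\circ\qquad(\alpha\to0).
\end{equation}
This lies well inside the first case. \emph{For all sufficiently small $\alpha$,
the Rayleigh front is pushed.}

In this limit we can also find the selected front. The Coulomb length
$|D/g|\sim\alpha^{-3/2}$ far exceeds the scale $\alpha^{-1/2}$ of the nonlinear
region. Thus $m\to\infty$ and $\mu\to0$: the core acts as an absorbing wall, as it
does for a generic pulled front \cite{EvS}. Equation (\ref{rydberg}) then holds
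down to $n=1$, where $\psi\propto ze^{-gz/2D}$ and the wavenumber is $k^*+ig/(2D)$.
Unless the core has a faster mode of its own, this mode dominates. To leading order
in each correction, the selected speed, wavenumber, and decay rate are
\begin{equation}
\frac{v^\dagger}{v^*}\simeq1+18.7\,\alpha^2,\qquad
\frac{k'^{\dagger}}{k'}\simeq1-3.41\,\alpha,\qquad
\frac{k''^{\dagger}}{k''}\simeq1+2.94\,\alpha ,
\label{selected}
\end{equation}
where $v^*$, $k'$, and $k''$ are the exact MSC values at the same $\alpha$.

The approach to this front is explicit as well. For $m\to\infty$ the nonanalytic
part of (\ref{resolvent}) is proportional to $Y$. We insert
$\Psi(1-\nu)=\Psi(1)-\sum_{j\ge2}\zeta(j)\nu^{j-1}$ in (\ref{Y}) and invert term by
term. For $t\gg1$ and fixed $\gamma\sqrt t$, this gives
\begin{align}
X&=v^*t-\frac3{2k''}\ln t+\frac1{k''}\ln\bigl|F(\gamma\sqrt t)\bigr|+\text{const},
\label{cross}\\
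F(y)&=1+2\sqrt\pi\,y+4\sqrt\pi\sum_{j\ge2}\frac{\zeta(j)\,y^j}{\Gamma[(j-1)/2]} .
\nonumber
\end{align}
The standard law (\ref{bramson}) is therefore a transient, valid for
$t\ll|\gamma|^{-2}$.

Table~\ref{tab} gives the coefficients at two finite viscosity ratios, evaluated
from the power series of the Bessel functions in (\ref{tomo}). At $\alpha=0.0315$,
the value for the mixture of Ref.~\cite{Saville}, $k^*$ and $v^*$ agree with
Ref.~\cite{PG}. This mixture lies just beyond the boundary $|\phi|=45^\circ$, which
suggests a change of regime near $\alpha\approx0.03$. At $\alpha=0.1$,
Eq.~(\ref{third}) reads $X\simeq0.59\,t-0.75\,t^{1/3}+O(\ln t)$.

\begin{table}[h]
\caption{MSC quantities and the Coulomb coupling $\gamma=|\gamma|e^{i\phi}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
 & $\alpha\to0$ & $\alpha=0.0315$ & $\alpha=0.1$\\ \hline
$k^*$ & $(0.834+1.042i)\sqrt{8\alpha}$ & $0.404+0.291i$ & $0.54+0.325i$\\
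$v^*$ & $0.139/\sqrt\alpha$ & $1.04$ & $0.59$\\
$k_0$ & $1.485\sqrt{8\alpha}$ & $0.46$ & $0.56$\\
$D$ & $-(0.147+0.892i)/(16\alpha)$ & $2.41-1.85i$ & $1.36-0.36i$\\
$|\gamma|$ & $2.81\alpha$ & $0.050$ & $0.093$\\
$\phi$ & $-6.8^\circ$ & $-47^\circ$ & $-61^\circ$
\end{tabular}
\end{ruledtabular}
\end{table}

These results are compatible with the simulations of Ref.~\cite{PZGS}. The
corrections to the speed are numerically small, so $v^*$ remains a good estimate.
Moreover, $|\gamma|^{-2}$ is about $400$ at $\alpha=0.0315$ and $115$ at
$\alpha=0.1$, while the published sequences of shapes end at $t=100$. The $t^{1/3}$
term overtakes the logarithmic one only much later. The profiles were also fitted to
a damped sinusoid plus a free constant, which would absorb much of the precursor.

Several tests are possible on elongated drops \cite{SBL}, on capillary bridges
\cite{Saville}, or in longer simulations. (i) Tracers ahead of the front should move
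at the speed $\Sigma R/(4\eta^+z)$, whatever the inner viscosity. A nonlocal axial
flow is known close to a single pinch \cite{LS}; the present flow persists between
pinches and extends over many radii. (ii) The thread should swell by the fraction
$\Sigma R/(8\eta^+vz)$. At $\alpha=0.1$ and $z=20R$ this is about $1\%$, whereas
$e^{-k''z/R}$ is $0.15\%$. (iii) At small $\alpha$, the front position should follow
(\ref{cross}) with only the additive constant free. (iv) Walls and inertia cut off
the $1/z$ flow. Our results for the speed need the cutoff to lie well beyond $|D/g|$,
which is $6R$ at $\alpha=0.1$ and $17R$ at $\alpha=0.0315$. Confining the thread in a
narrow tube should remove these effects. In all of these tests the far end of the
thread, at a distance $L$, adds a nearly uniform flow $-\Sigma R/(4\eta^+L)$ that must
be subtracted.

We have found that breaking a thread changes the state into which the front advances.
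The force law and the precursor (\ref{precursor}) follow from the full Stokes
equations for any front satisfying (A). The selection results
(\ref{vn}), (\ref{third}), (\ref{selected}), and (\ref{cross}) are matched asymptotic
results that also use (B). They have the same standing as the derivation of
(\ref{bramson}) for pattern-forming fronts, and are not theorems about the
free-boundary problem. We have not proved that coherent fronts exist; the evidence for
that remains the simulations of Ref.~\cite{PZGS}. Within these limits, the question
raised in Ref.~\cite{PG} has a definite answer. The MSC is an accurate first
approximation, but the tail of the front, its long-time motion, and at small viscosity
ratio its final speed are all governed by the tension that breakup releases.

\begin{thebibliography}{99}
\bibitem{form} Let the radial velocity be $V(\rho)e^{ikx}$, where $V$ combines
$I_1(k\rho)$ and $\rho I_0(k\rho)$ inside, and $K_1(k\rho)$ and $\rho K_0(k\rho)$
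outside. The axial velocity is $iP/k$, with $P=(\rho V)'/\rho$. At $\rho=1$ the
stresses are $\sigma_{\rho x}=2i\eta k(V+Q)$ and $\sigma_{\rho\rho}=2\eta(P-V-ZQ)$.
Inside, $\eta=\alpha$, $Z=A$, and $Q=(P-AV)/a$. Outside, $\eta=1$, $Z=-B$, and
$Q=-(P+BV)/b$. Continuity of $V$, $P$, and $\sigma_{\rho x}$, together with
$\sigma^+_{\rho\rho}-\sigma^-_{\rho\rho}=-(1-k^2)V/\omega$, gives (\ref{tomo}).
\bibitem{causal} Of the two roots $q=\pm i\sqrt s/\sqrt D$, the response at $z>0$
contains the one to the left of the Fourier contour, which is the upper sign. This
rule defines the solution of (\ref{coulomb}) also when ${\rm Re}\,D<0$, as happens at
small $\alpha$. The equation is an expansion about the saddle and is not applied to
short waves.
\end{thebibliography}

\end{document}
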